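\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Translated tori, multinets, and inflection points]
{Translated tori, multinets, inflection points, and formality of finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

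\begin{abstract}
We study the positive-dimensional translated components of the first characteristic variety of a complex line arrangement. We prove that every component of odd order at least $5$ is obtained from a multinet by deleting lines. For real arrangements, we prove that the order is always $2$, $3$, $4$ or $6$. In the real case, the positive-dimensional part of the characteristic variety is therefore combinatorially determined, up to translations of bounded order. We also show that, in a $1$-formal abelian cover, a monodromy character of full support and of order prime to $30$ comes from a multinet.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Let $\A$ be an arrangement of $n$ lines in $\PP^2$, with complement $M$ and character torus $\T(M)=\Hom(\pi_1(M),\C^*)$. The first Betti numbers of the Milnor fiber, and of all other finite abelian covers of $M$, are governed by the groups $H^1(M,\C_\chi)$, $\chi\in\T(M)$. The characters for which this group is non-zero form the {\em characteristic variety} $\V_1(M)$. A central open problem asks whether $\V_1(M)$ is determined by the intersection lattice of $\A$.

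The components through $1$ are understood. By Falk and Yuzvinsky \cite{FY}, they correspond to {\em multinets} on subarrangements, that is, to pencils with connected generic fiber and at least three members which are unions of lines. Dimca and Papadima \cite{DP} used multinets to produce non-trivial monodromy on Milnor fibers. They also compared the components of $\V_1(M)$, translated or not, with those of the Milnor fiber. The translated components remain poorly understood. The pencils behind them have multiple components which do not belong to $\A$, and which may a priori be curves of any degree. We show that, unless the multiplicities are small, these curves are lines.

\subsection{}\label{ss11}

By a {\em translated component} we mean an irreducible component $W=\rho T$ of $\V_1(M)$, where $T$ is a subtorus of positive dimension and $\rho\notin T$. Its {\em order} is the order of $\rho$ modulo $T$.

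The first example, real and of order $2$, was found by Suciu \cite{S1}. Cohen \cite{C} gave complex examples of every order. Denham and Suciu \cite{DS} explained them by a general construction: take a multinet and delete a line of multiplicity greater than one. Suciu asked whether all translated components arise in this way \cite[Problem 3.12]{S2}. The problem is still listed as open in \cite[\S3.6]{S3}.

We allow several lines to be deleted. Let $\A^+$ be obtained from $\A$ by adding all lines which join two intersection points of $\A$, and let $M^+$ be its complement. Then $\T(M)$ is a subtorus of $\T(M^+)$. We say that $W$ {\em comes from a multinet} if it is a connected component of $W^+\cap\T(M)$, where $W^+\subseteq\V_1(M^+)$ is the component attached to a multinet on a subarrangement of $\A^+$.

\begin{thm}[Theorem \ref{thm:trans}]\label{thma}
Let $W$ be a translated component of order $m$. If $m$ is odd and $m\ge5$, then $W$ comes from a multinet. For any $m\notin\{2,3,4,6\}$, the same is true after multiplying $W$ by a character of order at most $2$.
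\end{thm}

Some restriction on the order is necessary; see Example \ref{ex:two}. In Section \ref{sec:lines}, we show that a multinet of real lines has no multiplicity greater than $2$. This leads to our second main result.

\begin{thm}[Theorem \ref{thm:real}]\label{thmb}
If the lines of $\A$ are real, then every translated component has order $2$, $3$, $4$ or $6$.
\end{thm}

For real $\A$, we deduce a combinatorial formula, up to a bounded error, for the first Betti number of the congruence covers of level prime to $6$; see Corollary \ref{cor:betti}.

\subsection{}\label{ss12}

In Section \ref{sec:covers}, we prove a partial converse to the implication from multinets to monodromy found in \cite{DP}. It applies in particular to Milnor fibers of arrangements with multiplicities. A character has {\em full support} if it is non-trivial on the meridian of each line.

\begin{thm}[Theorem \ref{thm:cover}]\label{thmc}
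Let $Y\to M$ be a finite abelian cover, with $Y$ $1$-formal. Suppose that a character $\chi$ of full support and of order prime to $30$ occurs in the monodromy action on $H^1(Y,\C)$. Then $\chi$ lies on the torus of a multinet whose lines include those of $\A$. If $\A$ is real, the multinet is supported by $\A$ itself.
\end{thm}

All three results rest on an inequality for the components of a pencil, proved in Section \ref{sec:pencils}. The idea of using inflection points to restrict completely reducible fibers goes back to Stipins, Pereira and Yuzvinsky; see \cite{PY,Y}. We apply it to the multiple components of special fibers.

We do not settle whether $\V_1(M)$ is determined by the lattice of $\A$. Theorem \ref{thma} uses the lattice of $\A^+$, and it leaves out small orders and isolated points. Nor does Theorem \ref{thmc} bear on reduced Milnor fibers: for non-concurrent lines, Xie, Yu and Zheng \cite{XYZ} have shown that the eigenvalues on $H^1$ have order at most $5$.

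\section{Multiple components of pencils}\label{sec:pencils}

Let $\{F_c\}_{c\in\PP^1}$ be a pencil of plane curves of degree $d$, without fixed component. We use the same letter for a curve and for its equation. Fix a set $C\subset\PP^1$ of $k\ge2$ points. Let $\delta$ be the sum of the degrees of the distinct {\em non-linear} irreducible components of the curves $F_c$, $c\in C$.

\begin{prop}\label{prop:key}
Let $\Gamma$ be one of these non-linear components. Let $\gamma$ be its degree, $g$ its geometric genus, and $N$ the number of its branches centered at base points of the pencil. Then
\[
\big((k-2)d-\delta\big)\,\gamma\le 2N+4g-4 .
\]
\end{prop}

\begin{proof}
Set $a=(k-2)d-\delta$. Write $\prod_{c\in C}F_c=\prod_i\phi_i^{\mu_i}$, with the $\phi_i$ irreducible and distinct. Let $Q$ be the product of the linear $\phi_i$, let $R$ be the product of the others, and put $\Delta=\prod_i\phi_i^{\mu_i-1}$. Thus $QR\Delta=\prod_{c\in C} F_c$.

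For a basis $F,G$ of the pencil, consider the form $\Omega=F\,dG-G\,dF$ on $\C^3$. A change of basis multiplies it by a non-zero constant. If $F=\phi^\mu F_1$, then
\begin{equation}\label{eq:omega}
\Omega=\phi^{\mu-1}\big(-\mu F_1G\,d\phi+\phi\,\eta\big),
\end{equation}
where $\eta$ is a polynomial form. Hence $\Delta$ divides $\Omega$. The form
\[
\sigma=\frac{\Omega}{Q\Delta}
\]
has poles only along $Q=0$, and its coefficients are homogeneous of degree $2d-1-(kd-\delta)=-a-1$.

Let $v\in\C^3$ be a non-zero vector, viewed also as a constant vector field. If $\phi$ is a factor of $Q$ with $\phi(v)=0$, then $\langle d\phi,v\rangle=0$, so $\phi^\mu$ divides $\langle\Omega,v\rangle$ by \eqref{eq:omega}. Therefore
\begin{equation}\label{eq:reg}
\text{the function $\langle\sigma,v\rangle$ is regular at the point $v$.}
\end{equation}

Now let $\Gamma=\{\phi=0\}$, and let $F$ be the member containing $\Gamma$. On $\Gamma$, every other member is a non-zero constant multiple of $G$. By \eqref{eq:omega}, the covector $\sigma$ is given at general points of $\Gamma$ by
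\begin{equation}\label{eq:res}
\sigma=\kappa\,(R/\phi)\,G^{2-k}\,d\phi,\qquad \kappa\in\C^*.
\end{equation}
Let $\nu:\widetilde\Gamma\to\PP^2$ be the normalization map and $\tau:\widetilde\Gamma\to\check\PP^2$ the Gauss map. Set $\gamma^*=\deg\tau^*\OO(1)$. By \eqref{eq:res}, $\sigma$ defines a non-zero meromorphic section of $\tau^*\OO(-1)\otimes\nu^*\OO(-a-1)$. Its poles lie among the $N$ branches at base points. The sum of their orders is at least $\gamma^*+(a+1)\gamma$.

Let $b$ be any branch of $\Gamma$. In suitable coordinates it is given by $(1,x(s),y(s))$, where $x$ has order $\alpha_b\ge1$ and $y$ has order $\alpha_b+\beta_b$, with $\beta_b\ge 1$. The number $\beta_b$ is finite because $\Gamma$ is not a line. A local generator of $\tau^*\OO(-1)$ is the covector
\[
\big(xy'/x'-y,\ -y'/x',\ 1\big).
\]
Its value on $v=(1,0,0)$ has order exactly $\alpha_b+\beta_b$. By \eqref{eq:reg}, the pole of $\sigma$ at $b$ has order at most $\alpha_b+\beta_b$. Consequently,
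\begin{equation}\label{eq:poles}
\gamma^*+(a+1)\gamma\le 2N+\sum_b(\alpha_b-1)+\sum_b(\beta_b-1),
\end{equation}
where the sums run over all branches. The Pl\"ucker formulas \cite[Chapter 2, \S4]{GH} read
\[
\sum_b(\alpha_b-1)=2g-2+2\gamma-\gamma^*,\qquad
\sum_b(\beta_b-1)=2g-2+2\gamma^*-\gamma .
\]
Substituting in \eqref{eq:poles}, we obtain $a\gamma\le 2N+4g-4$.
\end{proof}

We now return to arrangements. A non-constant regular map $f:M\to\PP^1$ is given by a pencil $\{F_c\}$ as above. Let $m_c$ be the greatest common divisor of the multiplicities of those components of $F_c$ which are not in $\A$. Set $m_c=\infty$ if there are none. For a finite set $C\subset\PP^1$, the map $f$ induces a homomorphism from $\pi_1(M)$ to the orbifold group
\[
\Pi_C=\Big\langle x_c,\ c\in C\ \Big|\ \prod_c x_c=1,\ \ x_c^{m_c}=1 \text{ if } m_c<\infty\Big\rangle .
\]
Put
\[
e(C)=\sum_{c\in C}\Big(1-\frac1{m_c}\Big)-2 .
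\]
If $e(C)>0$, then $\Pi_C$ is a non-elementary Fuchsian group, so it has no abelian subgroup of finite index.

\begin{lem}\label{lem:base}
Assume $e(C)>0$. Then every base point $p$ of the pencil is an intersection point of $\A$, and all members have the same multiplicity at $p$.
\end{lem}

\begin{proof}
Let $X$ be the blow-up of $\PP^2$ at the intersection points of $\A$. The divisor $X\setminus M$ has normal crossings. We claim that $f$ extends to a morphism on $X$.

Suppose that $q\in X$ is a point of indeterminacy, and let $U$ be a small polydisc around $q$. The group $\pi_1(U\cap M)$ is abelian. In a resolution of $f$, some exceptional curve $E$ over $q$ dominates $\PP^1$. Remove from $E$ the preimage of $C$ and the points on other boundary components, and call the result $E^\circ$. The image of $\pi_1(E^\circ)$ in $\pi_1(\PP^1\setminus C)$ has finite index. A compact deformation retract of $E^\circ$ can be pushed off $E$ into $(U\cap M)\setminus f^{-1}(C)$. Hence the image of $\pi_1(U\cap M)$ in $\Pi_C$ has finite index, a contradiction.

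The first assertion follows. For the second, let $n_p>0$ be the multiplicity of the generic member at $p$. Then $f$ has degree $n_p$ on the exceptional curve $E_p\subset X$. A member of larger multiplicity at $p$ would give a fiber of $X\to\PP^1$ containing $E_p$, which is impossible.
\end{proof}

\begin{thm}\label{thm:orb}
Assume $e(C)>0$. If a member $F_c$, $c\in C$, has a non-linear irreducible component of multiplicity $\mu$, then
\[
e(C)\le\frac4\mu-\frac6d .
\]
In particular, $\mu\,e(C)<4$.
\end{thm}

\begin{proof}
We apply Proposition \ref{prop:key} to this component $\Gamma$. The distinct non-linear components of any $F_{c'}$ have total degree at most $d/m_{c'}$. Hence $(k-2)d-\delta\ge e(C)\,d$.

Let $G$ be another member. By Lemma \ref{lem:base}, a branch of $\Gamma$ at a base point $p$ meets $G$ with multiplicity at least $\mult_pG=\mult_pF_c\ge\mu$. B\'ezout's theorem gives $N\le\gamma d/\mu$. Since $4g-4\le2\gamma(\gamma-3)$ and $\gamma\le d/\mu$, we find
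\[
e(C)\,d\le 2d/\mu+2\gamma-6\le 4d/\mu-6 .\qedhere
\]
\end{proof}

\begin{rk}\label{rk:sharp}
$(i)$ Suppose the generic member is irreducible and $d>1$. Taking $\mu=1$, we recover the theorem of \cite{PY} that at most five members are unions of lines. This bound was improved to four in \cite{Y}.

$(ii)$ Equality can occur. The form $(x^3+y^3+z^3)^3-27(xyz)^3$ is a product of nine linear factors. The corresponding pencil has $d=9$, $\mu=3$ and $e(C)=2/3$. Its generic fiber is not connected.
\end{rk}

\section{Translated tori}\label{sec:trans}

A regular map $f:M\to S=\PP^1\setminus B$ is {\em admissible} if it is surjective and has connected generic fiber. Thus $B=\{c\mid m_c=\infty\}$. Let $C=\{c\mid m_c>1\}$. Then $\pi_1(M)\to\Pi_C$ is onto, and we denote by $\T_f\subseteq\T(M)$ the resulting copy of $\Hom(\Pi_C,\C^*)$.

Suppose $|B|\ge2$. The connected components of $\T_f$ have dimension $|B|-1$. They are indexed by the families $(\zeta_c)_{c\in S}$ with $\zeta_c^{m_c}=1$, where $\zeta_c$ is the value of a character on $x_c$. The order of a component is the least common multiple of the orders of the $\zeta_c$.

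\begin{thm}[\cite{A,D,ACM}]\label{thm:arap}
The positive-dimensional irreducible components of $\V_1(M)$ are the connected components of the groups $\T_f$, for $f$ admissible with $|B|\ge2$, the identity component being omitted when $|B|=2$. Distinct components have finite intersection. If a component $W$ contains $1$, then $\dim H^1(M,\C_\chi)=\dim W-1$ for all but finitely many $\chi\in W$.
\end{thm}

We will use the following observation several times.

\begin{lem}\label{lem:two}
Suppose that a pencil of degree $d>1$ has irreducible generic member, and that two of its members are unions of lines. Then the lines of these two members are not all concurrent, and any line in a third member contains at least two base points.
\end{lem}

\begin{proof}
If these lines all passed through one point, every member would be a union of $d$ lines through that point. This proves the first claim. Each of them meets a line of a third member in a base point, so the second claim follows.
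\end{proof}

\begin{prop}\label{prop:cr}
Let $f:M\to S=\PP^1\setminus B$ be admissible, with $|B|\ge2$. Assume that $m_c\ge5$ for some $c\in S$, or that $m_c\ge3$ for two points $c\in S$. Then every member $F_c$ with $m_c\ge3$ is a union of lines of $\A^+$.
\end{prop}

\begin{proof}
Let $C$ consist of two points of $B$ and all $c\in S$ with $m_c\ge3$. Suppose one of the corresponding members has a non-linear component, of multiplicity $\mu$. If $|C|=3$, then $e(C)\ge4/5$ and $\mu\ge5$. If $|C|\ge4$, then $e(C)\ge4/3$ and $\mu\ge3$. Both cases contradict Theorem \ref{thm:orb}.

So these members are unions of lines. We have $d>1$, since there is a multiple component. By Lemmas \ref{lem:two} and \ref{lem:base}, each of the lines which is not in $\A$ joins two intersection points of $\A$.
\end{proof}

\begin{thm}\label{thm:trans}
Let $W$ be a translated component of order $m\notin\{2,3,4,6\}$. There is a character $\epsilon$ with $\epsilon^2=1$ such that $\epsilon W$ is a translated component coming from a multinet. If $m$ is odd, one may take $\epsilon=1$.
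\end{thm}

\begin{proof}
Let $W\subset\T_f$ correspond to $(\zeta_c)$. By the assumption on $m$, either some $\zeta_c$ has order at least $5$, or two of them have orders $3$ and $4$. In both cases Proposition \ref{prop:cr} applies.

Define $\epsilon\in\T_f$ as follows. For $c\in S$, set $\epsilon(x_c)=-1$ if $\zeta_c=-1$, and $\epsilon(x_c)=1$ otherwise. At the points of $B$, choose signs so that the product of all values is $1$. If $m$ is odd, all signs may be taken positive. Replacing $W$ by $\epsilon W$, we may assume that every $\zeta_c\ne1$ has order at least $3$.

The restriction of $f$ to $M^+$ is an admissible map onto a curve $S^+=\PP^1\setminus B^+$. By Proposition \ref{prop:cr}, the set $B^+$ contains $B$ and all $c$ with $\zeta_c\ne1$. Thus $|B^+|\ge3$, and $W^+=f^*\T(S^+)$ is a component of $\V_1(M^+)$ through $1$. By \cite{FY}, it is attached to a multinet, whose classes are the members $F_c$, $c\in B^+$.

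A character in $W^+$ is given by numbers $(t_c)_{c\in B^+}$ with product $1$. Its monodromy about a line of multiplicity $\mu$ in $F_c$ is $t_c^\mu$, and it is trivial about all other lines. It therefore lies in $\T(M)$ if and only if $t_c^{m_c}=1$ for all $c\in B^+\setminus B$. In other words,
\begin{equation}\label{eq:cap}
W^+\cap\T(M)=\{\chi\in\T_f\mid \chi(x_c)=1\text{ for }c\notin B^+\}.
\end{equation}
This is a union of connected components of $\T_f$, one of which is $W$.
\end{proof}

\begin{cor}\label{cor:plus}
The translated components of odd order at least $5$ are determined by the intersection lattice of $\A^+$, together with the subset $\A\subseteq\A^+$.
\end{cor}

\begin{proof}
These data determine the groups $W^+\cap\T(M)$, where $W^+$ runs through the multinet components of $\V_1(M^+)$. If such a group has positive dimension, then at least two classes of the multinet lie in $\A$. The pencil then defines an admissible map on $M$ with $|B|\ge2$, and \eqref{eq:cap} holds. By Theorem \ref{thm:arap}, every connected component of $W^+\cap\T(M)$ not containing $1$ is a component of $\V_1(M)$. By Theorem \ref{thm:trans}, all components of odd order at least $5$ are found in this way.
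\end{proof}

The next example shows that Theorem \ref{thma} fails for order $2$ if no multiplication by $\epsilon$ is allowed.

\begin{ex}\label{ex:two}
Let $q=x^2+y^2+z^2$, and set
\begin{align*}
F&=z^2(q^2-4x^2y^2)=z^2\prod(x\pm y\pm iz),\\
G&=x^2(q^2-4y^2z^2)=x^2\prod(ix\pm y\pm z).
\end{align*}
Then $F-G=(z^2-x^2)\,q^2$. Let $\A$ consist of the twelve lines appearing in these three forms. The base point $(1:1+i:1)$ is simple, so the pencil is not composite. Hence $f=F/G:M\to\C^*$ is admissible, with $m_1=2$.

The translated component $W$ with $\zeta_1=-1$ has monodromy $-1$ about the line $z=x$. If $W$ came from a multinet, then $df/f$ would be pulled back by the pencil of that multinet, so the two pencils would agree. The line $z=x$ would lie in a class of the multinet. This is impossible, since the member through this line contains the smooth conic $q=0$.
\end{ex}

\section{Multiple lines and real arrangements}\label{sec:lines}

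Let $F$, $G$ and $F-G$ be pairwise coprime products of $d$ linear forms, whose lines are not all concurrent. Let $L$ be a line of multiplicity $\mu$ in $F-G$. The lines of $FG$ meet $L$ in base points $q_1,\dots,q_r$. We have $r\ge2$, since otherwise all three curves would be cones with the same vertex. Choose affine coordinates $(x,y)$ in which $L=\{y=0\}$ and the $q_j$ are finite, and identify $q_j$ with its $x$-coordinate. Write
\[
F/G=1+y^\mu u(x)+O(y^{\mu+1}).
\]

\begin{lem}\label{lem:exp}
We have $u(x)=\sum_j c_j(x-q_j)^{-\mu}$, with all $c_j\ne0$. Every finite zero of $u$ lies on a line of $F-G$ other than $L$. At least $\mu+1$ distinct lines of $FG$ pass through each $q_j$.
\end{lem}

\begin{proof}
Since $F$ and $G$ agree on $L$, they have the same multiplicity $n_j$ at $q_j$. Write their distinct lines through $q_j$ as $x-q_j-\lambda_{ji}y=0$, and let $w_{ji}\ne0$ be the exponents of these lines in $F/G$. Then $\sum_iw_{ji}=0$, and
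\[
\log\frac FG=-\sum_{s\ge1}\frac{y^s}s\sum_j\frac{\sum_iw_{ji}\lambda_{ji}^s}{(x-q_j)^s}.
\]
The coefficient of $y^\mu$ gives the stated form of $u$. The lower coefficients vanish, so $\sum_iw_{ji}\lambda_{ji}^s=0$ for $0\le s<\mu$. By Vandermonde's determinant, there are at least $\mu+1$ indices $i$ for each $j$.

The tangent cones of $F$ and $G$ at $q_j$ are coprime, so $F-G$ also has multiplicity $n_j$ there. Write $F-G=y^\mu D$. Then $u=(D/G)|_L$, which gives the claim on zeros. Exactly $n_j-\mu$ linear factors of $D$ vanish at $q_j$. Hence $u$ has a pole of order $\mu$ at $q_j$, and $c_j\ne0$.
\end{proof}

\begin{cor}\label{cor:size}
Let $f:M\to\PP^1\setminus B$ be admissible, with $|B|\ge2$. If $5\le m_c<\infty$, then $n\ge3m_c+2$.
\end{cor}

\begin{proof}
Choose two members $F,G$ over $B$, scaled so that $F_c=F-G$. By Proposition \ref{prop:cr} and Lemma \ref{lem:two}, we may apply Lemma \ref{lem:exp} to a line $L\notin\A$ of $F_c$. Its multiplicity $\mu$ is at least $m_c$. If $r\ge3$, we get $n\ge3\mu+3$.

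If $r=2$, send $L$ to infinity, so that $F/G=v(x)w(y)$ with $v$ and $w$ non-constant. This function has only finitely many critical points outside $FG=0$. So the other $d-\mu$ lines of $F_c$ have multiplicity one, and therefore belong to $\A$. Since $d=n_1+n_2\ge2\mu$, we get $n\ge2(\mu+1)+\mu$.
\end{proof}

The bound is attained by the arrangements $xy(x^m-y^m)(x^m-z^m)(y^m-z^m)=0$ of \cite{C}. The next result shows that non-real lines are unavoidable in such examples.

\begin{prop}\label{prop:realnet}
If all the lines of $F$, $G$ and $F-G$ are real, then $\mu\le2$.
\end{prop}

\begin{proof}
Choose the coordinates $(x,y)$ real. By Lemma \ref{lem:exp}, all poles and finite zeros of $u$ are real, and
\begin{equation}\label{eq:logder}
\frac{u'}{u}=-\frac\mu{x-q_j}+O\big((x-q_j)^{\mu-1}\big)\qquad\text{near }q_j.
\end{equation}
Put
\[
h(x)=\sum_j\frac1{x-q_j},\qquad
a_j=\sum_{i\ne j}\frac1{q_j-q_i},\qquad
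b_j=\sum_{i\ne j}\frac1{(q_j-q_i)^2}.
\]
The constant term of the Laurent expansion of $h^2$ at $q_j$ is $a_j^2-2b_j$. We also have the classical identity $\sum_ja_j^2=\sum_jb_j$. Indeed, the cross terms cancel in triples, because
\[
\frac1{(q_j-q_i)(q_j-q_l)}+\frac1{(q_i-q_j)(q_i-q_l)}+\frac1{(q_l-q_i)(q_l-q_j)}=0 .
\]

Assume $\mu\ge3$, and consider the form $h^2\,du/u$. It has no residue at infinity. Since $h^2$ has only a double pole at $q_j$, the error term in \eqref{eq:logder} does not contribute there, and the residue is $-\mu(a_j^2-2b_j)$. Summing over the finite zeros $\xi$ of $u$, counted with multiplicity, the residue theorem gives
\[
\sum_\xi h(\xi)^2=\mu\sum_j(a_j^2-2b_j)=-\mu\sum_jb_j .
\]
The left side is non-negative. The right side is negative, since $r\ge2$. This is a contradiction.
\end{proof}

The value $\mu=2$ occurs for the $B_3$ arrangement; see \cite[Example 3.6]{FY}.

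\begin{thm}\label{thm:real}
Let $\A$ be real, and let $f:M\to S=\PP^1\setminus B$ be admissible, with $|B|\ge2$. Then $m_c\le4$ for all $c\in S$, and $m_c\le2$ with at most one exception. Every translated component of $\V_1(M)$ has order $2$, $3$, $4$ or $6$.
\end{thm}

\begin{proof}
If the first assertion fails, Proposition \ref{prop:cr} gives a member $F_c$, $c\in S$, which is a union of lines of $\A^+$ and has a line of multiplicity at least $3$. The lines of $\A^+$ are real. Write $F_c=F-G$, with $F$ and $G$ two members over $B$. By Lemma \ref{lem:two}, their lines are not all concurrent. This contradicts Proposition \ref{prop:realnet}. The last assertion follows from the first, by Theorem \ref{thm:arap}.
\end{proof}

\begin{cor}\label{cor:betti}
Let $\A$ be real, and let $M_N\to M$ be the cover with group $H_1(M,\Z/N\Z)$. For $k\ge3$, let $h_k$ be the number of $(k-1)$-dimensional components of $\V_1(M)$ through $1$. These numbers depend only on the intersection lattice of $\A$. As $N$ runs through the integers prime to $6$,
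\[
b_1(M_N)=\sum_{k\ge3}(k-2)\,h_k\,N^{k-1}+O(1).
\]
\end{cor}

\begin{proof}
The claim on $h_k$ follows from \cite{FY}. The number $b_1(M_N)$ is the sum of $\dim H^1(M,\C_\chi)$ over all $\chi$ with $\chi^N=1$. By Theorem \ref{thm:real}, no such $\chi$ lies on a translated component. There are finitely many isolated points, and Theorem \ref{thm:arap} gives the contribution of the components through $1$.
\end{proof}

\section{Finite covers and formality}\label{sec:covers}

We need one fact about $1$-formality, from \cite{DPS}. Let $Y$ be a smooth, connected, $1$-formal quasi-projective variety. Its resonance variety $\RR_1(Y)$ consists of the classes $\alpha\in H^1(Y,\C)$ such that $\alpha\cup\beta=0$ for some $\beta\notin\C\alpha$. The positive-dimensional components of $\RR_1(Y)$ are subspaces of the form $g^*H^1(\Sigma,\C)$, where $g:Y\to\Sigma$ is a surjection onto a smooth curve, with connected generic fiber. Two distinct components meet only at $0$.

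\begin{thm}\label{thm:cover}
Let $Y\to M$ be a connected cover with finite abelian group $G$, and assume that $Y$ is $1$-formal. Let $\chi$ be a character of $G$, of full support and of order prime to $30$, such that $H^1(Y,\C)_\chi\ne0$. Then there is a multinet on an arrangement $\A'$, with $\A\subseteq\A'\subseteq\A^+$, whose torus contains $\chi$. If $\A$ is real, then $\A'=\A$.
\end{thm}

\begin{proof}
Choose $\alpha\ne0$ in $H^1(Y,\C)_\chi$. Let $\overline Y$ be the normalization in $Y$ of the surface $X$ from Lemma \ref{lem:base}. Every boundary component $D$ of $\overline Y$ is stabilized by the image in $G$ of the meridian of some line. This is clear if $D$ lies over a line. If $D$ lies over $E_p$, use any line through $p$: its meridian fixes a point of $D$, and $D$ is the only component over $E_p$ through that point. Since $\chi$ has full support, the residue of $\alpha$ along $D$ vanishes. As $\overline Y$ has only quotient singularities, it follows that $\alpha\in W_1H^1(Y,\C)$.

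We next argue as in \cite[Section 4]{DP}. The classes $\alpha$ and $\overline\alpha$ are independent, since $\chi\ne\overline\chi$. Their product is $G$-invariant, so it lies in $W_2H^2(M,\C)$. This space is zero, because $H^2(M)$ is pure of type $(2,2)$. Hence $\alpha$ belongs to a component $g^*H^1(\Sigma,\C)$ of $\RR_1(Y)$.

This component is the only one containing the eigenvector $\alpha$, so it is $G$-stable. For $h\in G$, the maps $g$ and $g\circ h$ thus pull back the same logarithmic forms, and have the same generic fibers. Therefore $G$ acts on the smooth compactification $\overline\Sigma$, and $g$ descends to a map $f:M\to\overline\Sigma/G$ with connected generic fiber. The target is $\PP^1$, since $M$ is rational.

By strictness of $g^*$ for the weight filtration, $\alpha$ comes from $H^1(\overline\Sigma,\C)_\chi$. So $\overline\Sigma/\ker\chi$ has positive genus. It is a cyclic cover of $\PP^1$ with group $G/\ker\chi$, and its branch set $C$ has at least three points. The character $\chi$ is the pull-back by $f$ of a character $(t_c)_{c\in C}$ of $\pi_1(\PP^1\setminus C)$. Each $t_c$ is non-trivial, of order prime to $30$, hence of order at least $7$.

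Since $\chi$ is defined on $M$, the order of $t_c$ divides the multiplicity of every component of $F_c$ not in $\A$. Thus $m_c\ge7$ for all $c\in C$, and $e(C)\ge4/7$. By Theorem \ref{thm:orb}, the members $F_c$, $c\in C$, are unions of lines. By \cite{FY}, they define a multinet on an arrangement $\A'$, and its torus contains $\chi$.

Every line of $\A$ belongs to $\A'$, because $\chi$ has full support. A line of $\A'\setminus\A$ has multiplicity at least $7$, and it belongs to $\A^+$ by Lemmas \ref{lem:two} and \ref{lem:base}. If $\A$ is real, Proposition \ref{prop:realnet} shows that there is no such line.
\end{proof}

\begin{cor}\label{cor:nonformal}
Let $\A$ be real, and let $\chi$ be an isolated point of $\V_1(M)$, of full support and of order prime to $30$. Then no connected finite abelian cover of $M$ on which $\chi$ becomes trivial is $1$-formal.
\end{cor}

\begin{proof}
Otherwise, Theorem \ref{thm:cover} would place $\chi$ on a positive-dimensional component of $\V_1(M)$.
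\end{proof}

\begin{question}
Does every translated component of order $3$ or $4$ come from a multinet? Are the components in Corollary \ref{cor:plus} already determined by the intersection lattice of $\A$?
\end{question}

\end{document}
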